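\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the fluctuation scaling limit for
jumping-in diffusions with large jumps}

\bigskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We give a short proof of Yamato's Brownian scaling limit for the inverse local
time of a positive recurrent jumping-in diffusion with large jumps. One
inequality for the Laplace exponent, derived from the Green kernel $x\wedge y$,
replaces the theory of eigenfunctions with modified Neumann boundary condition.
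The proof needs no restriction on the order of singularity of the speed measure
at the origin, and it covers integer and non-integer exponents together.
\end{abstract}

\section{Introduction}

A \emph{jumping-in diffusion} on $[0,\infty)$ is a strong Markov process which
moves as a diffusion in $(0,\infty)$ and leaves the origin instantaneously and
only by jumps. Its inverse local time $\eta$ at $0$ is a subordinator, with
finite mean $b=E[\eta(1)]$ in the positive recurrent case. We are concerned with
\emph{fluctuation scaling limits}
\begin{align}
\frac{\eta(c_\gamma t)-bc_\gamma t}{a_\gamma}
\xrightarrow[\gamma\to\infty]{d}B(2t)\quad\text{on }\bD. \label{limit}
\end{align}
Here $B$ is a standard Brownian motion and $\bD$ is the Skorokhod space of real
c\`adl\`ag paths on $[0,\infty)$ with the $J_1$-topology.

Yamato \cite{Yamato} established \eqref{limit} in a critical regime of large
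jumps, where $\eta(1)$ may have infinite variance. His proof constructs a
hierarchy of eigenfunctions adapted to the singularity of the speed measure at
$0$. The purpose of this paper is to obtain the result directly from the formula
for the expected occupation measure of the killed diffusion.

\subsection{Main results}

Let $m$ and $j$ be Radon measures on $(0,\infty)$, with $m$ of full support and
$m(1,\infty)<\infty$. We write $\int_x^y$ for $\int_{(x,y]}$ and set
\begin{align}
h(x)&:=\int_0^x m(y,\infty)dy=\int_0^\infty(x\wedge y)\,m(dy), \label{defh}\\
w(x)&:=\int_0^x j(y,\infty)dy=\int_0^\infty(x\wedge y)\,j(dy). \label{defw}
\end{align}
The jumping-in diffusion $X_{m,j}$ in natural scale, with speed measure $m$ and
jumping-in measure $j$, exists precisely when
\[
\mathrm{(C)}:\quad h(1)+w(1)+\int_0^1h\,dj<\infty
\quad\text{and}\quad j(0,1)=\infty
\]
(see It\^o \cite{Ito} and Rogers \cite{Rogers}). Its excursion measure is
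$n_{m,j}=\int_0^\infty P^m_x\,j(dx)$, where $P^m_x$ is the law of the
$\frac{d}{dm}\frac{d^+}{dx}$-diffusion started at $x$ and stopped at the hitting
time $T_0$ of $0$. Its inverse local time $\eta_{m,j}$ is the driftless
subordinator with L\'evy measure $n_{m,j}[T_0\in ds]$.

Slowly varying functions are positive and measurable, and slow variation is
meant at $\infty$. For such functions $K$ and $L$, we use the conditions and the
notation of \cite{Yamato}:
\begin{align*}
\mathrm{(M)}_{\alpha,K}&:\quad
m(x,\infty)\sim(\alpha-1)^{-1}x^{1/\alpha-1}K(x)\quad(x\to\infty),\\
\mathrm{(J)}_{\beta,L}&:\quad j(x,\infty)\sim x^{-\beta}L(x)\quad(x\to\infty),
\end{align*}
\begin{align}
b:=\int_0^\infty h\,dj,\qquad
N(r):=\int_0^r j(dx)\int_0^x dy\int_y^r h(z)\,m(dz). \label{defN}
\end{align}
Every slowly varying $U$ has a de Bruijn conjugate $U^\sharp$, which is slowly
varying and satisfies $U^\sharp(s)U(sU^\sharp(s))\to1$ as $s\to\infty$
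\cite[Theorem 1.5.13]{BGT}.

\begin{Thm}\label{main}
Let $\alpha\ge2$ be real, and suppose that $(m,j)$ satisfies $\mathrm{(C)}$,
$\mathrm{(M)}_{\alpha,K}$ and $\mathrm{(J)}_{2/\alpha,L}$. Suppose that $u$ and
$v$ are slowly varying and that, as $r\to\infty$,
\begin{enumerate}
\item $u(r)^2v(r)\sim N(r)$;
\item $K(r)=o(u(r))$;
\item $L(r)=O(v(r))$ if $\alpha>2$, and $\int_1^r x^{-1}L(x)dx=O(v(r))$ if
$\alpha=2$.
\end{enumerate}
Then $b<\infty$ and
\begin{align}
\frac{1}{\gamma^{1/2}u(\gamma^{\alpha/2})}
\left(\eta_{m,j}\left(\frac{\gamma t}{v(\gamma^{\alpha/2})}\right)
-\frac{b\gamma t}{v(\gamma^{\alpha/2})}\right)
\xrightarrow[\gamma\to\infty]{d}B(2t)\quad\text{on }\bD. \label{clt}
\end{align}
Moreover, with $U(s):=u(s^{\alpha/2})^2$,
\begin{align}
n_{m,j}[T_0>s]=o\Bigl(s^{-2}U^\sharp(s^2)^{-1}
v\bigl(s^\alpha U^\sharp(s^2)^{\alpha/2}\bigr)\Bigr)\quad(s\to\infty).
\label{tail}
\end{align}
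\end{Thm}

\begin{Rem}
Theorem \ref{main} covers both Theorem 1.1 of \cite{Yamato} (non-integer
$\alpha>2$) and Theorem 1.4 there (integer $\alpha\ge2$), under weaker
hypotheses. We do not assume that the order of singularity $d(m)$, recalled
below, is finite. For integer $\alpha$ we impose no condition on
$\int_1^r x^{-1}K(x)^\alpha dx$. The assumption $L=o(v)$ is relaxed to $L=O(v)$.
For $\alpha=2$, our (iii) is assumption (v) of \cite[Theorem 1.4]{Yamato}.
\end{Rem}

\begin{Rem}\label{square}
In \cite{Yamato}, the estimate \eqref{tail} is printed with
$U(s)=u(s^{\alpha/2})$, without the square. The role of $U^\sharp$ is to invert
the relation $s^2=\gamma\,u(\gamma^{\alpha/2})^2$, so this appears to be a
misprint. We show in Section \ref{sec:ex} that the estimate is false in general
without the square. The limit \eqref{clt} is exactly the one in \cite{Yamato}.
\end{Rem}

\subsection{The Green kernel and truncation}

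Put $H_0=1$ and $H_k(x)=\int_0^1(x\wedge y)H_{k-1}(y)\,m(dy)$ on $(0,1]$. The
assumption $d(m)<\infty$ of \cite{Yamato} says that $\int_0^1H_d\,dm<\infty$ for
some $d$. That paper expands $P^m_x[\e^{-\lambda T_0}]$ to such an order $d$ by
means of a modified Neumann eigenfunction. It then proves a continuity theorem in
$(m,j)$, and checks the hypotheses of that theorem by an induction on iterated
integrals.

We instead integrate against $j$ before expanding. By the symmetry of the Green
kernel, the Laplace exponent $\chi$ of $\eta_{m,j}$ satisfies
\begin{align}
b\lambda-\chi(\lambda)
=\lambda\int_0^\infty P^m_x[1-\e^{-\lambda T_0}]\,w(x)\,m(dx). \label{identity}
\end{align}
The measure $w\,dm$ has finite mass $b$, however singular $m$ is, so the origin
needs no special treatment. It suffices to approximate
$P^m_x[1-\e^{-\lambda T_0}]$ by its first-order term $\lambda h(x)$ below a level
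$r$, and to bound it by $1$ above $r$.

Apart from de Bruijn conjugation, the proof quotes three textbook facts, each
stated where it is used: the Green formula, Karamata's theorem on integrals, and
the passage from one-dimensional to functional convergence for L\'evy processes.
No lemma of \cite{Yamato} or \cite{YY} is used.

\subsection{Previous studies}

\subsubsection*{Scaling limits for diffusions and jumping-in diffusions}

For a reflecting diffusion with finite speed measure, Kasahara and Watanabe
\cite{KW} proved \eqref{limit} with $c_\gamma=\gamma$ and
$a_\gamma^2=\gamma\int_0^\gamma m(x,\infty)^2dx$, provided that the integral
varies slowly. B\'ethencourt \cite{Bet} obtained stable and Gaussian limits for
additive functionals of diffusions without jumps, including the critical Gaussian
case.

For jumping-in diffusions, Yano \cite{Yano} found stable subordinators as limits
of $\eta_{m,j}$ when $\alpha>1$ and $\alpha\beta<1$. Yamato and Yano \cite{YY}
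obtained $\alpha$-stable fluctuations for $1<\alpha<2$ and
$\int_0^\infty x\,j(dx)<\infty$, using the Krein--Kotani correspondence. The
closest work is \cite{Yamato}, which contains the only earlier proof of
\eqref{clt} known to us. We take from it the normalization and the plan of
working with the Laplace exponent. It also states applications to occupation
times, which we do not revisit.

\subsubsection*{Green kernels and Laplace exponents}

Our ingredients are classical. Equation \eqref{kac} below is the integral
equation behind Kac's moment formula; see Fitzsimmons and Pitman \cite{FP}. For a
reflecting diffusion, the analogue of \eqref{identity}, with $w=1$, belongs to
the theory of It\^o and McKean \cite{IM}; see also Pitman and Yor \cite{PY}.
Taillefumier and \v{Z}itkovi\'c \cite{TZ} use a related formula to prove
convergence to subordinators. The measure $w\,dm$, a Green kernel averaged over
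the jumping-in measure, is the familiar form of the invariant measure of a
diffusion with jumps from the boundary; see e.g.\ Kolb and W\"ubker \cite{KoW}.
Finally, the truncation is modelled on the usual treatment of the domain of
attraction of the normal law, and Proposition \ref{conv} is a variant of the
Lindeberg--Feller criterion (cf.\ \cite{Feller}).

\subsection{Outline of the paper}

Section \ref{sec:exp} proves the inequality for the Laplace exponent, and Section
\ref{sec:conv} gives a criterion for \eqref{limit}. Section \ref{sec:scal}
combines the two to prove Theorem \ref{main}. Section \ref{sec:ex} contains two
examples, which are not needed for the proof.

\section{Expansion of the Laplace exponent}\label{sec:exp}

Assume (C), and let $e$ denote the coordinate process. The Green formula states
that, for Borel $f\ge0$ and $x>0$,
\begin{align}
P^m_x\left[\int_0^{T_0}f(e(t))\,dt\right]
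=\int_0^\infty(x\wedge y)f(y)\,m(dy). \label{green}
\end{align}
It is the monotone limit, as $p\downarrow0$ and $p'\uparrow\infty$, of the
corresponding formula up to the exit time from $(p,p')$, whose kernel is
$(x\wedge y-p)(p'-x\vee y)/(p'-p)$ \cite[Chapter VII, \S3]{RY}. Taking $f=1$
gives $P^m_x[T_0]=h(x)<\infty$. Hence, by Fubini's theorem,
\begin{align}
n_{m,j}[T_0]=b=\int_0^\infty w\,dm. \label{mean}
\end{align}
For $\lambda,r>0$, define
\[
\chi(\lambda):=n_{m,j}[1-\e^{-\lambda T_0}],\qquad
V(r):=\int_0^r hw\,dm,\qquad R(r):=\int_r^\infty w\,dm.
\]

\begin{Prop}\label{key}
Suppose $b<\infty$. If $\lambda,r>0$ and $\lambda h(r)\le1$, then
\begin{align}
\bigl|b\lambda-\chi(\lambda)-\lambda^2V(r)\bigr|
\le\lambda^3h(r)V(r)+\lambda R(r). \label{keyineq}
\end{align}
\end{Prop}

\begin{proof}
Put $q(x):=P^m_x[1-\e^{-\lambda T_0}]$ and $\eps:=\lambda h(r)$. Since
$1-\e^{-\lambda T_0}=\lambda\int_0^{T_0}\e^{-\lambda(T_0-t)}dt$, the Markov
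property at time $t$ gives
$q(x)=\lambda P^m_x[\int_0^{T_0}(1-q(e(t)))\,dt]$. By \eqref{green}, this reads
\begin{align}
\lambda h(x)-q(x)=\lambda\int_0^\infty(x\wedge y)q(y)\,m(dy). \label{kac}
\end{align}
Integrating against $j(dx)$ yields
$b\lambda-\chi(\lambda)=\lambda\int_0^\infty qw\,dm$, which is \eqref{identity}.
Therefore
\begin{align}
b\lambda-\chi(\lambda)-\lambda^2V(r)
=\lambda\int_r^\infty qw\,dm-\lambda\int_0^r(\lambda h-q)w\,dm. \label{split}
\end{align}
As $0\le q\le1\wedge\lambda h$, both integrals on the right are non-negative, and
the first term is at most $\lambda R(r)$. For the second, insert into \eqref{kac}
the bounds $q\le\eps$ on $(0,r]$ and $q\le1$ on $(r,\infty)$. This gives
\[
\lambda h(x)-q(x)\le\eps\lambda h(x)+\lambda x\,m(r,\infty).
\]
Now $w$ is non-decreasing, $w(r)m(r,\infty)\le R(r)$ and
$\int_0^r x\,m(dx)\le h(r)$. Thus
\begin{align*}
\lambda\int_0^r(\lambda h-q)w\,dm
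&\le\eps\lambda^2V(r)+\lambda^2w(r)m(r,\infty)\int_0^r x\,m(dx)\\
&\le\eps\lambda^2V(r)+\eps\lambda R(r).
\end{align*}
Since $\eps\le1$, the right side of \eqref{split} is the difference of two
numbers in $[0,\eps\lambda^2V(r)+\lambda R(r)]$. This proves \eqref{keyineq}.
\end{proof}

\section{Convergence of inverse local times}\label{sec:conv}

The following criterion gives the functional limit and the tail estimate at the
same time. It uses only that $\eta_{m,j}$ is a driftless subordinator with finite
mean.

\begin{Prop}\label{conv}
Suppose $b<\infty$, and let $a_\gamma,c_\gamma>0$ satisfy
\begin{align}
\lim_{\gamma\to\infty}
c_\gamma\bigl(b\theta/a_\gamma-\chi(\theta/a_\gamma)\bigr)=\theta^2
\quad\text{for }\theta=1,2. \label{hyp}
\end{align}
Then \eqref{limit} holds for $\eta=\eta_{m,j}$, and
$c_\gamma n_{m,j}[T_0>\delta a_\gamma]\to0$ for every $\delta>0$.
\end{Prop}

\begin{proof}
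The left side of \eqref{limit} is a L\'evy process $Z_\gamma$ with L\'evy measure
$\Pi_\gamma(ds):=c_\gamma n_{m,j}[T_0/a_\gamma\in ds]$. With
$\phi(s):=\e^{-s}-1+s$, assumption \eqref{hyp} says that
$\int\phi(\theta s)\Pi_\gamma(ds)\to\theta^2$ for $\theta=1,2$. Hence
$\int\rho\,d\Pi_\gamma\to0$, where
\[
\rho(s):=4\phi(s)-\phi(2s)=2\int_0^s(1-\e^{-t})^2dt.
\]
As $\rho$ is positive and increasing,
$\Pi_\gamma(\delta,\infty)\le\rho(\delta)^{-1}\int\rho\,d\Pi_\gamma\to0$. This is
the second assertion.

Fix $\xi\in\bR$. The function $\e^{i\xi s}-1-i\xi s+\xi^2\phi(s)$ is $O(s^3)$ at
$0$ and $O(s)$ at $\infty$, so its modulus is at most a constant times $\rho(s)$.
Consequently
\[
E[\e^{i\xi Z_\gamma(1)}]
=\exp\int(\e^{i\xi s}-1-i\xi s)\,\Pi_\gamma(ds)
=\exp\left(-\xi^2\int\phi\,d\Pi_\gamma+o(1)\right)\to\e^{-\xi^2}.
\]
Thus $Z_\gamma(1)\to B(2)$ in law. For L\'evy processes, convergence in law at
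time $1$ is equivalent to convergence in law on $\bD$
\cite[Corollary VII.3.6]{JS}, and \eqref{limit} follows.
\end{proof}

\section{Scaling limit of inverse local times}\label{sec:scal}

We use Karamata's theorem \cite[Propositions 1.5.8 and 1.5.10]{BGT} in the
following form. Let $f\ge0$ vary regularly at $\infty$ with index $\kappa$, and
let $r\to\infty$. If $\kappa>-1$ and $f$ is integrable on bounded intervals, then
$\int_0^r f(x)dx\sim rf(r)/(\kappa+1)$. If $\kappa<-1$, then
$\int_r^\infty f(x)dx\sim rf(r)/|\kappa+1|$.

\begin{proof}[Proof of Theorem \ref{main}]
We first bound $R$ and $V-N$ in terms of $h$ and $w$. By \eqref{defh} and
\eqref{defw}, we have $r\,m(r,\infty)\le h(r)$ and $r\,j(r,\infty)\le w(r)$. The
product $j(x,\infty)m(x,\infty)$ varies regularly with index $-1-1/\alpha$. So
the theorems of Fubini and Karamata give
\begin{align}
R(r)=w(r)m(r,\infty)+\int_r^\infty j(x,\infty)m(x,\infty)dx
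=O\left(\frac{w(r)h(r)}{r}\right). \label{R}
\end{align}
In particular $R(1)<\infty$. Also
$\int_0^1w\,dm\le\int_0^\infty h(x\wedge1)\,j(dx)<\infty$ by (C). Hence
$b<\infty$ by \eqref{mean}. Next, Fubini's theorem turns \eqref{defN} into
\[
N(r)=\int_0^r h(z)\,m(dz)\int_0^r(x\wedge z)\,j(dx)
=\int_0^r\bigl(w(z)-z\,j(r,\infty)\bigr)h(z)\,m(dz),
\]
and therefore
\begin{align}
0\le V(r)-N(r)=j(r,\infty)\int_0^r z\,h(z)\,m(dz)
\le\frac{w(r)h(r)^2}{r}. \label{VN}
\end{align}

Now set
\[
r:=\gamma^{\alpha/2},\qquad a_\gamma:=r^{1/\alpha}u(r),\qquad
c_\gamma:=r^{2/\alpha}/v(r).
\]
Karamata's theorem gives $h(r)=O(r^{1/\alpha}K(r))$, and
$w(r)=O(r^{1-2/\alpha}L(r))$ if $\alpha>2$. If $\alpha=2$, then
$w(r)=O(\int_1^r x^{-1}L(x)dx)$ by \eqref{defw}. Thus assumptions (i), (ii) and
(iii) give, respectively,
\[
\frac{c_\gamma N(r)}{a_\gamma^2}\to1,\qquad
\frac{h(r)}{a_\gamma}\to0,\qquad
\frac{c_\gamma w(r)}{r}=O(1).
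\]
By \eqref{R} and \eqref{VN}, it follows that $c_\gamma R(r)/a_\gamma\to0$ and
$c_\gamma V(r)/a_\gamma^2\to1$. For fixed $\theta>0$ and large $\gamma$,
Proposition \ref{key} applies with $\lambda=\theta/a_\gamma$ and yields
\[
\left|c_\gamma\bigl(b\theta/a_\gamma-\chi(\theta/a_\gamma)\bigr)
-\theta^2\frac{c_\gamma V(r)}{a_\gamma^2}\right|
\le\theta^3\frac{h(r)}{a_\gamma}\cdot\frac{c_\gamma V(r)}{a_\gamma^2}
+\theta\frac{c_\gamma R(r)}{a_\gamma}\to0.
\]
So \eqref{hyp} holds, and Proposition \ref{conv} gives \eqref{clt}.

Finally, take $\gamma=s^2U^\sharp(s^2)$ and let $s\to\infty$. Then
$\gamma\to\infty$ and $a_\gamma^2=\gamma U(\gamma)\sim s^2$. By the second
assertion of Proposition \ref{conv}, for large $s$,
\[
n_{m,j}[T_0>s]\le n_{m,j}[T_0>a_\gamma/2]=o(1/c_\gamma)
=o\bigl(\gamma^{-1}v(\gamma^{\alpha/2})\bigr).
\]
This is \eqref{tail}.
\end{proof}

\section{Examples}\label{sec:ex}

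\subsubsection*{The square in the definition of $U$ is necessary}

Let $\alpha>2$ be a non-integer, and take
\begin{align}
m(dx)=\alpha^{-1}(1+x)^{1/\alpha-2}\log(\e+x)\,dx,\qquad
j(x,\infty)=x^{-2/\alpha}\quad(x>0). \label{ex}
\end{align}
Then (C), $\mathrm{(M)}_{\alpha,K}$ and $\mathrm{(J)}_{2/\alpha,L}$ hold with
$K(x)=\log(\e+x)$ and $L=1$. Also $d(m)<\infty$, because $m$ is finite. We have
$h(x)\sim\frac{\alpha}{\alpha-1}x^{1/\alpha}\log x$ and
$w(x)=\frac{\alpha}{\alpha-2}x^{1-2/\alpha}$. With \eqref{VN}, this gives
\[
N(r)\sim V(r)\sim C(\log r)^3,\qquad C:=\frac{\alpha}{3(\alpha-1)(\alpha-2)}.
\]
Choose $u(r)=(\log r)^{5/4}$ and $v(r)=C(\log r)^{1/2}$ for large $r$. All the
hypotheses of Theorem \ref{main} and of \cite[Theorem 1.1]{Yamato} are then
satisfied.

Suppose that \eqref{tail} held with $U(s)=u(s^{\alpha/2})$. For this $U$ we have
$U^\sharp\sim1/U$, so we would get $n_{m,j}[T_0>s]=o(s^{-2}(\log s)^{7/4})$.
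Since $1-\e^{-\lambda s}\le1\wedge\lambda s$, it would follow that
\[
b\lambda-\chi(\lambda)
=\lambda\int_0^\infty(1-\e^{-\lambda s})\,n_{m,j}[T_0>s]\,ds
=O\bigl(\lambda^2(\log(1/\lambda))^{11/4}\bigr)\quad(\lambda\downarrow0).
\]
But for $\lambda=1/a_\gamma$, relation \eqref{hyp} gives
\[
b\lambda-\chi(\lambda)\sim1/c_\gamma=\lambda^2u(r)^2v(r)
\sim C\alpha^3\lambda^2(\log(1/\lambda))^3.
\]
This contradiction proves the claim in Remark \ref{square}.

\subsubsection*{A speed measure with $d(m)=\infty$}

Keep the measures \eqref{ex} on $(1,\infty)$. On $(0,1]$, put
$\ell(x):=\log(\e/x)$ and
\[
m(dx)=\frac{dx}{x^2\ell(x)^2},\qquad j(dx)=\frac{dx}{x\,\ell(x)}.
\]
As $x\downarrow0$, we have $m(x,\infty)\sim x^{-1}\ell(x)^{-2}$ and
$h(x)\sim1/\ell(x)$, so (C) holds. On $[1,\infty)$ the functions $h$ and $w$
change only by constants. Hence Theorem \ref{main} applies with the same $u$ and
$v$ as above.

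On the other hand, $x\,m(dx)=d(1/\ell(x))$ on $(0,1]$, and
$H_k(x)\ge\int_0^x yH_{k-1}(y)\,m(dy)$. Induction gives $H_k\ge\ell^{-k}/k!$, so
$\int_0^1H_k\,dm=\infty$ for every $k$. Thus $d(m)=\infty$, and this process lies
outside the scope of \cite{Yamato}.

\end{document}
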